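\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ov}{\overline}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{Matching subspaces by an isomorphism or by duality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A,B$ be $n$-dimensional subspaces of a field extension $K\subset L$, with $1\notin B$. Eliahou and Lecouvey proved that if $L$ has no proper finite-dimensional intermediate field, then each basis of $A$ can be matched to some basis of $B$. We obtain two stronger conclusions, in which a single object does the matching: an isomorphism $\varphi:A\to B$ with $a\varphi(a)\notin A$ for \emph{all} $a\neq0$, and a linear form vanishing on $A$ for which multiplication puts $A$ and $B$ in duality. Both exist if $K$ is infinite and algebraically closed in the commutative field $L$, and in every skew field over an algebraically closed field. In characteristic $0$, the linear form also exists in extensions of prime degree, and in any commutative extension when $A=B$. In prime degree $m$, the isomorphisms all exist exactly when $K$ has an anisotropic quadratic form in $m-1$ variables. An extension of degree $15$ shows that the hypothesis of Eliahou and Lecouvey alone implies neither conclusion.
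\end{abstract}

\section{Introduction}

Fields are not assumed to be commutative, except for the ground field $K$, which is central in every extension $L$ that we consider.

A \textit{matching} between finite subsets $A,B$ of a group is a bijection $\varphi:A\to B$ such that $a\varphi(a)\notin A$ for every $a\in A$. Fan and Losonczy \cite{FL} were led to this notion by a problem of Wakeford on canonical forms, in which a certain determinant has to be nonzero. Its terms are indexed by matchings, and Alon, Fan, Kleitman and Losonczy \cite{AFKL} showed that in $\mathbb{Z}^d$ there is always a term which cannot cancel.

Eliahou and Lecouvey \cite{EL} carried the subject over to $n$-dimensional $K$-subspaces $A,B$ of a field $L$. A basis $(a_i)$ of $A$ is \textit{matched} to a basis $(b_i)$ of $B$ if, for each $i$, the space $a_i^{-1}A\cap B$ lies in the span of the $b_j$ with $j\ne i$. The space $A$ is \textit{matched} to $B$ if each of its bases is matched to some basis of $B$. This forces $1\notin B$, and $L$ has the \textit{linear matching property} if there is no other obstruction. Their two main results are the following.

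\begin{theorem}[\cite{EL}]\label{EL1}
The extension $K\subset L$ has the linear matching property if and only if there is no field $K\subsetneq M\subsetneq L$ of finite dimension over $K$.
\end{theorem}

\begin{theorem}[\cite{EL}]\label{EL2}
A nonzero finite-dimensional subspace $B$ of $L$ is matched to itself if and only if $1\notin B$.
\end{theorem}

For commutative $L$, matchings of bases are now well understood. Aliabadi and Losonczy characterized the matched pairs \cite{AL1}, described the structure of the unmatched ones \cite{AL2}, and computed their deficiency \cite{AL3}.

In all these results, each basis of $A$ is treated separately. It is pointed out in \cite[Section 2]{EL} that the ideal notion would be one isomorphism $\varphi:A\to B$ satisfying $a\varphi(a)\notin A$ for all nonzero $a$, and matched bases are introduced there as a substitute. We know of no earlier existence theorem for such isomorphisms, apart from the \textit{strong matchings} of \cite[Section 6]{EL}, which require $AB\cap A=\{0\}$. Similarly, the nonvanishing of the determinant in \cite{FL,AFKL} is a statement about spaces spanned by monomials, and one may ask for it for arbitrary subspaces.

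The aim of this paper is to strengthen Theorems~\ref{EL1} and~\ref{EL2} in these two ways, and to show where this stops being possible. The definitions and statements are in Section~\ref{defs}. Section~\ref{crit} gives a dimension criterion, which plays the role of the marriage theorem. Section~\ref{tools} provides the estimates needed to apply it, together with two classical lemmas. The main results are proved in Section~\ref{proofs}, which ends with a refinement for finite ground fields. The last section contains counterexamples and lists the cases that remain open.

\section{Definitions and main results}\label{defs}

From now on, $A$ and $B$ are $K$-subspaces of $L$ of the same dimension $n\geq1$. We fix an algebraic closure $\ov K$ of $K$ and write $\ov V=V\otimes_K\ov K$ for any $K$-space $V$. For $0\neq a\in A$, set
\[
R_a=\{b\in B\mid ab\in A\}=a^{-1}A\cap B .
\]

\begin{definition}
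We say that $A$ is matched to $B$ \emph{by an isomorphism} if there is a $K$-linear bijection $\varphi:A\to B$ such that
\[
a\varphi(a)\notin A\quad\text{for all }0\neq a\in A .
\]
We say that $A$ is matched to $B$ \emph{by duality} if there is a $K$-linear form $\lambda:L\to K$, vanishing on $A$, such that the pairing
\[
A\times B\to K,\qquad (a,b)\mapsto\lambda(ab)
\]
is nondegenerate.
\end{definition}

Let $u(K)$ be the supremum of the dimensions of the anisotropic quadratic forms over $K$. Thus $u(K)=\infty$ if $K$ is formally real, $u(K)=4$ for $p$-adic fields and totally imaginary number fields, and $u(K)=2$ for finite fields. We first check that both notions are stronger than the one in \cite{EL}.

\begin{lemma}\label{impl}
\begin{enumerate}
\item[(1)] If $A$ is matched to $B$ by an isomorphism or by duality, then $A$ is matched to $B$. In particular, $1\notin B$.
\item[(2)] If $A$ is matched to $B$ by duality and $n\leq u(K)$, then $A$ is matched to $B$ by an isomorphism.
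\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $(a_i)$ be a basis of $A$. Given $\lambda$, let $(b_j)$ be the basis of $B$ with $\lambda(a_ib_j)=\delta_{ij}$. If $b\in R_{a_i}$, then the $i$th coordinate $\lambda(a_ib)$ of $b$ is zero. So $(a_i)$ is matched to $(b_i)$.

Suppose instead that $\varphi$ is given. By \cite[Proposition 3.1]{EL}, the basis $(a_i)$ can be matched if and only if $V_J=\bigcap_{i\in J}R_{a_i}$ has dimension at most $n-|J|$ for every $J\subset\{1,\dots,n\}$. Let $A_J$ be spanned by the $a_i$ with $i\in J$. Since $A_JV_J\subset A$, we have $\varphi(A_J)\cap V_J=\{0\}$, and the bound follows.

(2) Choose a bilinear form $\beta$ on $A$ with $\beta(a,a)\neq0$ for all $a\neq0$. Define $\varphi:A\to B$ by $\lambda(a'\varphi(a))=\beta(a',a)$ for all $a'\in A$. If $a\ne0$, then $\lambda(a\varphi(a))\neq0$. Hence $\varphi$ is injective and $a\varphi(a)\notin A$.
\end{proof}

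The proof shows that $\lambda$ matches every basis of $A$ at once, by sending it to its dual basis. The distinction can also be expressed in terms of the space of all pairings $\lambda(ab)$ with $\lambda(A)=0$. Being matched means that this space has full noncommutative rank in the sense of \cite{FR}. Being matched by duality means that it contains a nonsingular element. When $K$ is infinite and $A,B\subset K(x_1,\dots,x_d)$ are spanned by monomials, the existence of such an element follows from \cite{AFKL}.

\begin{definition}
The extension $K\subset L$ has the \emph{isomorphism property} (resp.\ the \emph{duality property}) if, for all $n\geq 1$ and all $n$-dimensional subspaces $A,B$ with $1\notin B$, the space $A$ is matched to $B$ by an isomorphism (resp.\ by duality).
\end{definition}

Each of these implies the linear matching property. The extensions allowed by Theorem~\ref{EL1} are of two kinds: those with no algebraic element outside $K$, and the finite ones with no proper intermediate field. We begin with the first kind.

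\begin{theorem}\label{trans}
Let $K$ be infinite, of any characteristic. Assume that
\begin{enumerate}
\item[(a)] $L$ is commutative and $K$ is algebraically closed in $L$, or
\item[(b)] $\ov L$ has no zero divisors.
\end{enumerate}
Then $L$ has both the isomorphism property and the duality property.
\end{theorem}

No separability is required in (a). Condition (b) holds for every skew field $L$ when $K$ is algebraically closed.

An extension of the second kind is generated by one element, and is therefore commutative. Here the arithmetic of $K$ and the Galois group come into play.

\begin{theorem}\label{finite}
Let $K$ have characteristic $0$ and let $L$ be commutative, of finite degree $m\geq2$. Let $G=\operatorname{Gal}(\ov K/K)$ act on $\QQ^m$ by permuting the $m$ embeddings of $L$ in $\ov K$. Assume that the hyperplane $\{\nu\in\QQ^m\mid\sum\nu_j=0\}$ is an irreducible $\QQ G$-module; this holds if $m$ is prime or if the action is $2$-transitive. Then
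\begin{enumerate}
\item[(1)] $L$ has the duality property;
\item[(2)] $L$ has the isomorphism property if and only if $m\leq u(K)+1$.
\end{enumerate}
\end{theorem}

For instance, every number field of prime degree has both properties over $\QQ$. Over many ground fields we obtain a complete analogue of Theorem~\ref{EL1}.

\begin{corollary}\label{class}
Let $K$ have characteristic $0$ and $u(K)\leq7$, and let $L$ be commutative. Then $L$ has the isomorphism property if and only if either $K$ is algebraically closed in $L$, or $[L:K]\leq u(K)+1$ and there is no proper intermediate field.
\end{corollary}

Our strengthening of Theorem~\ref{EL2} makes no assumption on the intermediate fields.

\begin{theorem}\label{auto}
Let $L$ be commutative and let $B\subset L$ have dimension $n\geq1$. Assume that the characteristic of $K$ is $0$ or greater than $n$. Then $B$ is matched to itself by duality if and only if $1\notin B$.
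\end{theorem}

In particular, by Lemma~\ref{impl}, if $K$ is formally real and $1\notin B$, then $B$ has an automorphism $\varphi$ such that $b\varphi(b)\notin B$ for all $b\neq0$.

One would like Theorem~\ref{EL1} to hold as it stands for the two new properties, at least when $u(K)=\infty$. This is false, as Proposition~\ref{counter} will show.

\section{A dimension criterion}\label{crit}

In this section, $L$ may be any $K$-algebra. Let $X$ be the finite-dimensional space of all pairings $(a,b)\mapsto\lambda(ab)$ on $A\times B$, where $\lambda$ runs over the linear forms on $L$ vanishing on $A$. For $0\neq a\in\ov A$, set
\[
\ov R_a=\{b\in\ov B\mid ab\in\ov A\}=\{b\in\ov B\mid x(a,b)=0\text{ for all }x\in\ov X\}.
\]
If $a\in A$, this space is $R_a\otimes_K\ov K$. For $0\leq k\leq n$, let $Y_k$ be the Zariski closure in $\PP(\ov A)$ of the set
\[
\{[a]\mid 0\neq a\in A,\ \dim R_a=k\}.
\]
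The empty set is given dimension $-1$.

\begin{proposition}\label{criterion}
Let $K$ be infinite, and assume that
\begin{equation}\label{est}
\dim Y_k\leq n-k-1\quad\text{for all }0\leq k\leq n.
\end{equation}
Then $A$ is matched to $B$ both by an isomorphism and by duality.
\end{proposition}

\begin{proof}
We treat the two assertions together. Let $H$ be either $\operatorname{Hom}_K(A,B)$ or $X$, and for $0\neq a\in\ov A$ set accordingly
\[
H_a=\{\varphi\in\ov H\mid\varphi(a)\in\ov R_a\}\quad\text{or}\quad H_a=\{x\in\ov H\mid x(a,\cdot)=0\}.
\]
This is a subspace of $\ov H$ of codimension $n-\dim\ov R_a$. That is clear in the first case. In the second case, it holds because the image of the map $x\mapsto x(a,\cdot)$ is the orthogonal of $\ov R_a$ in the dual of $\ov B$.

Consider the locally closed set
\[
I_k=\{([a],h)\in Y_k\times\ov H\mid \dim\ov R_a=k,\ h\in H_a\}.
\]
Projecting to $Y_k$ and using (\ref{est}), we get
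\[
\dim I_k\leq(n-k-1)+\dim H-(n-k)<\dim H .
\]
So the projections of $I_0,\dots,I_n$ to $\ov H$ lie in a proper closed subset. Since $K$ is infinite, some $h\in H$ avoids this subset. Then $h\notin H_a$ for every nonzero $a\in A$.

In the first case, $h(a)\notin R_a$ for all $a\neq0$. As $0\in R_a$, the map $h$ is bijective, and it satisfies $ah(a)\notin A$. In the second case, $h$ is a nondegenerate pairing.
\end{proof}

\section{Dimension estimates and two lemmas}\label{tools}

The addition theorems used in \cite{EL} control linear families of pairs $(a,b)$ with $ab\in A$. Condition (\ref{est}) concerns nonlinear families as well, and we need other tools.

\subsection{An estimate from valuations}

\begin{proposition}\label{val}
Let $L$ be commutative, and assume that no nonzero element of $B$ is algebraic over $K$. Then there is a finite family of subspaces of $A$ such that each nonzero $a\in A$ belongs to a member $S(a)$ of the family satisfying
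\begin{equation}\label{Sa}
\dim S(a)+\dim R_a\leq n .
\end{equation}
In particular, (\ref{est}) holds.
\end{proposition}

\begin{proof}
For $0\neq b\in B$, the valuation $-\deg$ of $K(b)$ extends to a valuation $v$ of $L$, which is trivial on $K$ and has $v(b)<0$. Thus the subspaces $\{b\in B\mid v(b)\geq0\}$, where $v$ runs over the valuations of $L$ trivial on $K$, intersect in $\{0\}$. Since $B$ is finite-dimensional, the same is true when $v$ runs over a suitable finite set $\Sigma$. Put
\[
S(a)=\{a'\in A\mid v(a')\geq v(a)\text{ for all }v\in\Sigma\}.
\]
Elements with distinct values are linearly independent over $K$, so each $v$ takes at most $n$ values on $A\setminus\{0\}$. Hence there are only finitely many spaces $S(a)$.

If $b\in R_a$ and $ab\in S(a)$, then $v(b)\geq0$ for all $v\in\Sigma$, whence $b=0$. So $S(a)$ and $aR_a$ are subspaces of $A$ with trivial intersection, which proves (\ref{Sa}). It follows that $Y_k$ lies in a finite union of projective subspaces of dimension at most $n-k-1$.
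\end{proof}

\subsection{An estimate from projective geometry}

The next proof uses the standard argument for Hopf's lemma \cite{Hopf} on bilinear maps without zero divisors. Assume $1\notin B$, and set
\[
B'=B\oplus K,\qquad Z=\{([a],[b])\in\PP(\ov A)\times\PP(\ov{B'})\mid ab\in\ov A\}.
\]

\begin{proposition}\label{hopf}
Assume that $\ov L$ has no zero divisors. Then each fibre of the morphism
\[
\pi:Z\to\PP(\ov A),\qquad([a],[b])\mapsto[ab]
\]
has at most $\binom{2n-1}{n}$ points. Moreover, for $0\le k\le n$, the closed set $\{[a]\in\PP(\ov A)\mid\dim\ov R_a\geq k\}$ has dimension at most $n-k-1$. In particular, (\ref{est}) holds.
\end{proposition}

\begin{proof}
Let $\mu:\ov A\otimes\ov{B'}\to\ov L$ be the multiplication map. Embed $\PP(\ov A)\times\PP(\ov{B'})$ in $\PP(\ov A\otimes\ov{B'})$ as the Segre variety $W$, whose degree is $\binom{2n-1}{n}$. By hypothesis, $W$ does not meet $\PP(\ker\mu)$.

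The fibre of $\pi$ over $[c]$ is $W\cap\Pi$, where $\Pi=\PP(\mu^{-1}(\ov Kc))$. This closed subset of $\Pi$ avoids the hyperplane $\PP(\ker\mu)$ of $\Pi$, so it is finite. By B\'ezout's theorem it has at most $\deg W$ points.

Consequently $\dim Z\leq n-1$. The fibre over $[a]$ of the first projection of $Z$ is $\PP(\ov R_a\oplus\ov K)$, which has dimension $\dim\ov R_a$. The second assertion follows.
\end{proof}

\subsection{Two classical lemmas}

The first lemma is due to Flanders \cite{Fla}. The \textit{generic rank} of a space of matrices is the largest size of a minor which is a nonzero polynomial on that space. It is unchanged by extension of scalars.

\begin{lemma}\label{flanders}
Let $X$ be a space of symmetric bilinear forms of generic rank $r$. If $x\in X$ has rank $r$ and $c$ lies in the kernel of $x$, then $y(c,c)=0$ for all $y\in X$.
\end{lemma}

\begin{proof}
We may assume $c\neq0$. Choose a basis in which $x=\operatorname{diag}(M,0)$, with $M$ invertible of size $r$, and in which $c$ is the $(r+1)$st vector. The leading minor of size $r+1$ of $x+sy$ is the zero polynomial in $s$. The coefficient of $s$ in it is $y(c,c)\det M$.
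\end{proof}

The second lemma comes from Ax's work on Schanuel's conjecture \cite{Ax}.

\begin{lemma}\label{ax}
Let $E\subset F$ be a finitely generated extension of commutative fields of characteristic $0$. Let $\eta_1,\dots,\eta_p\in E$ be linearly independent over $\QQ$, and let $w_1,\dots,w_p\in F^*$. If $\sum_s\eta_s\,dw_s/w_s=0$ in $\Omega_{F/E}$, then every $w_s$ is algebraic over $E$.
\end{lemma}

\begin{proof}
Suppose that $w_1$, say, is transcendental. Complete it to a transcendence basis, and adjoin the other members of this basis to $E$. We may thus assume that $F$ is a function field in one variable over $E$. Taking the residue at a zero of $w_1$ gives $\sum_s\eta_s\operatorname{ord}(w_s)=0$ with $\operatorname{ord}(w_1)>0$, a contradiction.
\end{proof}

\section{Proofs of the main results}\label{proofs}

\subsection{Proof of Theorem~\ref{auto}}

The condition $1\notin B$ is necessary by Lemma~\ref{impl}. Assume that it holds. Let $X$ be the space of symmetric forms $\lambda(bb')$ on $B$ with $\lambda(B)=0$, and let $r$ be its generic rank. Since $|K|>n$, some $\lambda$ gives a form of rank $r$. We must show that $r=n$.

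Otherwise, pick $0\neq b\in B$ with $\lambda(bB)=0$. We shall prove that
\begin{equation}\label{powers}
b,\,b^2,\,\dots,\,b^{n+1}\in B .
\end{equation}
These elements are then linearly dependent. Dividing a relation by the lowest power of $b$ occurring in it gives $1\in B$, a contradiction.

Extend linear forms on $L$ coefficientwise to $L[[t]]$. The form $z\mapsto\lambda(bz)$ vanishes on $B$. Hence
\[
x_t(c,c')=\lambda\big((1+tb)cc'\big),\qquad c,c'\in B[[t]],
\]
defines an element of $X\otimes K[[t]]$. Its rank is $r$ modulo $t$, and at most $r$ over $K((t))$. So its Smith normal form over $K[[t]]$ has only $1$'s and $0$'s on the diagonal. It follows that any $c\in B[[t]]$ with $x_t(c,B)\equiv0\pmod{t^k}$ is congruent modulo $t^k$ to an element of the kernel of $x_t$.

Assume inductively that $b,\dots,b^k\in B$, where $1\leq k\leq n$, and set
\[
c=\sum_{i=0}^{k-1}(-t)^ib^{i+1}\in B[[t]].
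\]
Then $(1+tb)c\equiv b\pmod{t^k}$, so that $x_t(c,B)\equiv0\pmod{t^k}$. Choose $\tilde c$ in the kernel of $x_t$ with $\tilde c\equiv c\pmod{t^k}$. By Lemma~\ref{flanders}, applied over $K((t))$, every linear form vanishing on $B$ kills $\tilde c^{\,2}$. Hence $\tilde c^{\,2}\in B[[t]]$. The coefficient of $t^{k-1}$ in $\tilde c^{\,2}$ is $(-1)^{k-1}k\,b^{k+1}$, and $k\neq0$ in $K$. Therefore $b^{k+1}\in B$, which proves (\ref{powers}) and the theorem.

\subsection{Proof of Theorem~\ref{trans}}

Let $1\notin B$. In case (a), no nonzero element of $B$ is algebraic over $K$, so (\ref{est}) holds by Proposition~\ref{val}. In case (b), it holds by Proposition~\ref{hopf}. Proposition~\ref{criterion} now gives the theorem.

In case (a), the argument proves more, since it involves $L$ only through $B$.

\begin{corollary}
Let $K$ be infinite and let $L$ be any commutative extension of $K$. If no nonzero element of $B$ is algebraic over $K$, then every subspace $A$ of the same dimension is matched to $B$ by an isomorphism and by duality.
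\end{corollary}

\subsection{Proof of Theorem~\ref{finite}}

The irreducibility hypothesis is a standard consequence of $2$-transitivity. If $m$ is prime, then some element of $G$ acts as an $m$-cycle, and the hypothesis follows from the irreducibility of the $m$th cyclotomic polynomial.

To prove (1), we turn the failure of duality into a relation between logarithmic $1$-forms on the complement of a hyperplane arrangement. Such relations are studied in \cite{CDFV}. The treatment of the relation in Steps 2 and 3 follows the method of \cite{Ax}.

Assume that $1\notin B$ and that $A$ is not matched to $B$ by duality. Let $D$ and $C$ be the orthogonals of $A$ and $B$ for the trace form of $L/K$. Both have dimension $d=m-n\geq1$. Fix bases $\delta_1,\dots,\delta_d$ of $D$ and $c_1,\dots,c_d$ of $C$. Write $t=(t_1,\dots,t_d)$ for a family of indeterminates, and put $F=\ov K(t)$. The embeddings $\sigma_1,\dots,\sigma_m$ of $L$ in $\ov K$ extend to $K(t)$-linear embeddings of $L\otimes K(t)$ in $F$.

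\medskip
\noindent\textit{Step 1: a derivation.} For each $z\in D$, the form $\Tr(z\,\cdot)$ vanishes on $A$, so the pairing $\Tr(zab)$ on $A\times B$ is degenerate. As $K$ is infinite, the same holds for the generic element $z=\sum t_i\delta_i$. Hence there is a nonzero $b\in B\otimes K(t)$ such that
\[
zb=\sum_i\theta_i\delta_i\quad\text{with }\theta_i\in K(t).
\]
Put $\ell_j=\sigma_j(z)$ and $b_j=\sigma_j(b)$. The $\ell_j$ are nonzero linear forms in $t$, and the nonzero derivation $\theta=\sum\theta_i\,\partial/\partial t_i$ of $F$ satisfies
\begin{equation}\label{log}
\theta(\ell_j)=b_j\ell_j\quad\text{for }1\leq j\leq m.
\end{equation}
Let $E=\ker\theta$. It is a subfield of $F$ containing $\ov K$, and $\theta$ vanishes on every element of $F$ algebraic over $E$.

\medskip
\noindent\textit{Step 2: a relation with coefficients in $E$.} Consider the closed forms
\[
\omega_i=\sum_{j=1}^m\sigma_j(c_i)\,\frac{d\ell_j}{\ell_j}\ \in\ \Omega_{F/\ov K},\qquad 1\leq i\leq d.
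\]
By (\ref{log}), we have $\omega_i(\theta)=\Tr(c_ib)=0$. These $d$ forms thus lie in a hyperplane of a $d$-dimensional $F$-space, and are linearly dependent. Take a minimal dependent subfamily. After renumbering, we have
\begin{equation}\label{rel}
\omega_1+\sum_{i=2}^rf_i\omega_i=0\quad\text{with }f_i\in F,
\end{equation}
where $r\geq1$ and $\omega_2,\dots,\omega_r$ are independent over $F$. Differentiating (\ref{rel}) and contracting with $\theta$ gives $\sum_{i\geq2}\theta(f_i)\omega_i=0$. Hence all $f_i$ belong to $E$, and (\ref{rel}) reads
\begin{equation}\label{rel2}
\sum_{j=1}^m\gamma_j\frac{d\ell_j}{\ell_j}=0,\quad\text{where }\gamma_j=\sigma_j(c_1)+\sum_{i=2}^rf_i\sigma_j(c_i)\in E.
\end{equation}
The vectors $(\sigma_j(c_i))_j\in\ov K^m$ are linearly independent, so the $\gamma_j$ are not all zero. Evaluating (\ref{rel2}) on the derivation $\sum t_i\,\partial/\partial t_i$ shows that $\sum_j\gamma_j=0$.

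\medskip
\noindent\textit{Step 3: a relation with integer coefficients.} Write $\gamma_j=\sum_s\nu_{sj}\eta_s$, where the $\eta_s\in E$ are linearly independent over $\QQ$ and the $\nu_{sj}$ are integers, not all zero. Then $\sum_j\nu_{sj}=0$ for each $s$. Put $w_s=\prod_j\ell_j^{\nu_{sj}}$. By (\ref{rel2}), we have $\sum_s\eta_s\,dw_s/w_s=0$ in $\Omega_{F/E}$. Lemma~\ref{ax} then gives $\theta(w_s)=0$, which by (\ref{log}) means that $\sum_j\nu_{sj}b_j=0$. Therefore the space
\[
\Lambda=\Big\{\nu\in\QQ^m\ \Big|\ \sum_j\nu_j=0,\ \sum_j\nu_jb_j=0\Big\}
\]
is nonzero.

\medskip
\noindent\textit{Step 4: the Galois action.} Let $G$ act on $F$ by fixing the $t_i$. Since $b\in L\otimes K(t)$, the group $G$ permutes the $b_j$ as it permutes the $\sigma_j$. So $\Lambda$ is stable under $G$. By irreducibility, $\Lambda$ is the whole hyperplane $\sum\nu_j=0$, whence $b_1=\dots=b_m$. Thus $b=\Tr(b)/m$ is a nonzero element of $K(t)$ lying in $B\otimes K(t)$. This contradicts $1\notin B$, and proves (1).

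\medskip
If $m\leq u(K)+1$, then $1\notin B$ implies $n\leq u(K)$, and the isomorphism property follows from (1) and Lemma~\ref{impl}. The remaining half of (2) holds in general.

\begin{lemma}\label{hyper}
If $L$ has finite degree $m\geq2$ over an arbitrary field $K$ and has the isomorphism property, then $m\leq u(K)+1$.
\end{lemma}

\begin{proof}
Let $A$ be the kernel of a nonzero linear form $\lambda$ on $L$, and let $B$ be a hyperplane not containing $1$. If $\varphi$ matches $A$ to $B$, then $a\mapsto\lambda(a\varphi(a))$ is an anisotropic quadratic form of dimension $m-1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{class}]
If $K$ is algebraically closed in $L$, then Theorem~\ref{trans} applies. Assume that it is not. If $L$ has the isomorphism property, then Lemma~\ref{impl} and Theorem~\ref{EL1} show that $L$ is finite with no proper intermediate field, and Lemma~\ref{hyper} bounds its degree.

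Conversely, for such an extension, $G$ acts primitively on $m\leq8$ embeddings. The primitive groups of degree $4$, $6$ or $8$ are all $2$-transitive \cite[Appendix B]{DM}, and the other possible degrees are prime. So Theorem~\ref{finite} applies.
\end{proof}

\subsection{A refinement for finite ground fields}

Theorem~\ref{trans} has a quantitative form over finite fields, and for spaces of polynomials the isomorphism exists with no condition on the size of $K$. Note that if $K$ is finite and algebraically closed in a commutative field $L$, then $\ov L$ is a field.

\begin{theorem}\label{fq}
Let $K=\FF_q$ and assume $1\notin B$.
\begin{enumerate}
\item[(1)] Suppose that $\ov L$ has no zero divisors. Then $A$ is matched to $B$ by duality if $q\geq n$, and by an isomorphism if $q\geq\binom{2n-1}{n}$.
\item[(2)] Suppose that $L=K(x_1,\dots,x_d)$ and $B\subset K[x_1,\dots,x_d]$. Then $A$ is matched to $B$ by an isomorphism, for every $q$.
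\end{enumerate}
\end{theorem}

\begin{proof}
(1) By Proposition~\ref{hopf}, we may apply Proposition~\ref{criterion} to $\ov A$ and $\ov B$ in the $\ov K$-algebra $\ov L$. Hence the determinant is a nonzero homogeneous polynomial of degree $n$ on $X$. A polynomial of degree at most $q$ which vanishes at all $\FF_q$-points is a linear combination of the polynomials $y_i^q-y_i$, so it is not a nonzero homogeneous polynomial. This proves the first claim.

For the second, put $\Delta=\binom{2n-1}{n}$ and $P=|\PP(A)|=|\PP(B)|$. Let $N$ be the number of pairs $([a],[b])\in\PP(A)\times\PP(B)$ with $ab\in A$. Each of them gives $q$ rational points $([a],[b+s])$ of $Z$, with $s\in K$. There are also the $P$ points $([a],[1])$. Proposition~\ref{hopf} yields $qN+P\leq\Delta P$, so $N<P$ when $q\geq\Delta$. A uniformly random isomorphism $A\to B$ sends a given $[a]$ to a given $[b]$ with probability $1/P$. Hence some isomorphism avoids all $N$ pairs.

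(2) The condition $ab\in A$ does not depend on the constant term of $b$. As $1\notin B$, we may therefore assume that all elements of $B$ have constant term $0$. Then the single valuation $v=-\deg$ is negative on $B\setminus\{0\}$, and the proof of Proposition~\ref{val} works with $\Sigma=\{v\}$. The spaces $S(a)$ now form a chain. Refine it to a complete flag $S_j=\langle e_1,\dots,e_j\rangle$ of $A$, with $S_0=\{0\}$. By (\ref{Sa}), we have
\[
\dim R_a\leq n-j\quad\text{for all }a\in S_j\setminus S_{j-1}.
\]
Suppose that $\varphi$ has been defined on $S_{j-1}$. The set
\[
\bigcup_{s\in S_{j-1}}\big(R_{e_j+s}-\varphi(s)\big)
\]
has at most $q^{j-1}q^{n-j}<q^n$ elements, so we can choose $\varphi(e_j)\in B$ outside it. Then $\varphi(a)\notin R_a$ for all $a\in S_j\setminus S_{j-1}$. After $n$ steps, we have a linear map with $\varphi(a)\notin R_a$ for all $a\neq0$, and it is the required isomorphism.
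\end{proof}

\section{Counterexamples and open cases}

Lemma~\ref{hyper} already shows that the linear matching property does not imply the isomorphism property: take $\FF_2\subset\FF_{32}$. We now show that quadratic forms are not the only obstruction, and that the Galois hypothesis of Theorem~\ref{finite} cannot be weakened to the absence of intermediate fields.

\begin{proposition}\label{counter}
There are a formally real field $K$ and an extension $L$ of degree $15$, with no proper intermediate field, which has neither the isomorphism property nor the duality property.
\end{proposition}

\begin{proof}
Let $f\in\QQ[T]$ be a sextic with Galois group $S_6$, with roots $\alpha_1,\dots,\alpha_6\in\mathbb C$ and splitting field $N$. Choose a field $K$ of real algebraic numbers which is maximal subject to $K\cap N=\QQ$. Then $\operatorname{Gal}(KN/K)=S_6$.

We claim that $K$ has no extension $K'$ of degree $3$ or $5$. Such a field could be embedded in $\mathbb R$ over $K$. By maximality it would contain an element of $N\setminus K$, and having prime degree it would lie in $KN$. But $S_6$ has no subgroup of index $3$ or $5$. It follows that every polynomial of degree $5$ over $K$ has a root in $K$.

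Let $L\subset KN$ be the fixed field of the stabilizer of $\{\alpha_1,\alpha_2\}$. This subgroup is maximal, of index $15$. For $g\in V=K[T]/(f)$, define two elements of $L$ by
\[
a_g=\frac{g(\alpha_1)-g(\alpha_2)}{\alpha_1-\alpha_2},\qquad b_g=g(\alpha_1)+g(\alpha_2).
\]
Conjugating by $S_6$, we see that $a_g=0$ if and only if $g\in K$, and that $b_g\in K$ if and only if $g\in K$. Let $V_0$ be the space of all $g$ with $\sum_i g(\alpha_i)=0$, so that $V=K\oplus V_0$. Set
\[
A=\{a_g\mid g\in V\}=\{a_g\mid g\in V_0\},\qquad B=\{b_g\mid g\in V_0\}.
\]
Both spaces have dimension $5$, and $1\notin B$. Let $\psi:A\to B$ be the isomorphism sending $a_g$ to $b_g$ for $g\in V_0$. Since $a_gb_g=a_{g^2}$, we have
\[
a\psi(a)\in A\quad\text{for all }a\in A.
\]

If $\varphi:A\to B$ is any isomorphism, then $\psi^{-1}\varphi$ has an eigenvector $a\in A$, and $a\varphi(a)\in A$. If $\lambda$ vanishes on $A$, then $\lambda(a\psi(a'))$ is an alternating form on a space of odd dimension, and is degenerate.
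\end{proof}

The argument concerning $\lambda$ works equally well with $K=\QQ$. Next, we show that the assumptions on the characteristic and on the size of $K$ cannot simply be removed.

\begin{proposition}
\begin{enumerate}
\item[(1)] In the extension $\FF_2(t)\subset\FF_{128}(t)$ of degree $7$, there is a subspace $B$ of dimension $3$, with $1\notin B$, which is not matched to itself by duality.
\item[(2)] The extension $\FF_2\subset\FF_2(x)$ does not have the duality property.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Since $T^3+T+1$ divides $T^7-1$ over $\FF_2$, the roots of $T^8+T^2+T$ form a $3$-dimensional $\FF_2$-subspace of $\FF_{128}$. It is closed under squaring and does not contain $1$. Its span $B$ over $\FF_2(t)$ has the same two properties. So if $\lambda(B)=0$, then the form $\lambda(bb')$ on $B$ is alternating, hence degenerate.

(2) Take $A=\langle1,x^{-1},x\rangle$ and $B=\langle x^{-1},x,x^2+x^{-2}\rangle$. If $\lambda(A)=0$, then the determinant of the pairing in these bases is $\alpha\beta(\alpha+\beta)$, where $\alpha=\lambda(x^{-2})$ and $\beta=\lambda(x^2)$. It vanishes for all $\alpha,\beta\in\FF_2$.
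\end{proof}

Three cases are not settled by our results.
\begin{enumerate}
\item[(i)] When $K$ is finite and algebraically closed in a commutative field $L$, we do not know whether the bound on $q$ for isomorphisms in Theorem~\ref{fq}(1) can be dropped.
\item[(ii)] We do not know whether Theorem~\ref{trans} extends to skew fields $L$ which have no algebraic element outside $K$, but for which $\ov L$ has zero divisors.
\item[(iii)] For finite extensions outside the scope of Theorem~\ref{finite}, the examples above show that both properties can fail, and we have no complete classification.
\end{enumerate}

\end{document}
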